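\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnn}{Theorem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A Short Proof of the Generalized Chevalley--Weil Formula and Some Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $G$ be the Galois group of a cover $f:X \to S$ of compact Riemann surfaces. We give a short proof of the Chevalley--Weil Formula, in the generalized form of Kopeliovich and Zemel, using only classical facts about divisors. The error in the Eichler Trace Formula is seen to be independent of the divisor, while adding the divisor of an eigenfunction multiplies it by a root of unity other than 1. It therefore vanishes. The argument applies to every invariant divisor, and it also recovers their theorems on non-special divisors and on primitive Prym varieties.
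\end{abstract}

\section*{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Kopeliovich and Zemel \cite{KZ}. That theorem takes a Galois cover $f:X \to S$ with group $G$ and a positive divisor $\Gamma$ on $S$, and decomposes the space $\Omega^{q}(-f^{*}\Gamma)$ of $q$-differentials with poles bounded by $f^{*}\Gamma$ into irreducible representations of $G$. For trivial $\Gamma$ this is the formula of Chevalley and Weil \cite{CW}, \cite{W}.

\smallskip

Several proofs of such formulae are known. In \cite{KZ} one normalizes invariant divisors, constructs a generator of every eigenspace, and counts its multiples on the quotient surface. After a separate analysis of genus 1, these counts are converted into traces, and the traces into multiplicities. The classical proof of the Eichler Trace Formula in Section V.2 of \cite{FK} also counts eigenspaces on the quotient. A second method attaches to each representation a vector bundle on $S$, finds its degree, and applies the Riemann--Roch Theorem for bundles. Ellingsrud and L{\o}nsted \cite{EL} do this by comparing an equivariant bundle with the pullback of its invariant direct image. Candelori \cite{C} finds the degree from parabolic structures, and Arapura \cite{A} from residues of a Gauss--Manin connection. Finally, K\"ock \cite{K} gives a quick character computation, whose input is the Lefschetz fixed point theorem for coherent sheaves. For extensions to singular curves and to higher dimensions see \cite{LL} and \cite{LLy}.

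The proof below is a character computation like that of \cite{K}, but it assumes no fixed point theorem. The trace formula that it needs is obtained from two observations. Let $\tau \neq Id_{X}$ be an automorphism of finite order, and let $c$ be the difference between the two sides of the formula for a $\tau$-invariant divisor. Adding an orbit to the divisor changes both sides by the same amount, so $c$ does not depend on the divisor. Adding the divisor of a function $h$ with $\tau^{*}h=\lambda h$ multiplies both sides by $\lambda$. Hence $c=\lambda c$, and we can choose $h$ with $\lambda\neq1$. No individual eigenspace has to be counted, and no vector bundles or sheaf cohomology appear. The global tools are the Riemann--Roch Theorem for divisors on $X$, the Residue Theorem, and one substitution of the Riemann--Hurwitz formula.

Only this argument is offered as new. The statement of Theorem \ref{trace} is a case of the formula of Atiyah and Bott \cite{AB}, and that of Theorem \ref{mult} is equivalent to a case of the formula of \cite{EL}. Adding one point at a time is the familiar step in proofs of the Riemann--Roch Theorem, and its version for orbits underlies the equivariant degree of Borne \cite{B}. Cancelling a factor $1-\lambda$ is the mechanism of the localization theorem in equivariant $K$-theory \cite{S}. The passage from traces to multiplicities follows \cite{K} and \cite{KZ}. We do not know of an earlier proof that combines these ideas in the present way.

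\smallskip

For the statement, let $C$ be a non-trivial conjugacy class in $G$, whose elements have order $o(C)$, and let $r_{C}$ count the points of $S$ with local monodromy $C$. If $\rho$ is an irreducible complex representation of $G$, of dimension $d_{\rho}$, then $N_{C,\alpha}^{\rho}$ is the multiplicity of $e^{2\pi i\alpha/o(C)}$ as an eigenvalue of $\rho(\sigma)$ for $\sigma \in C$. We define a character $\chi_{q}$ of $G$ in two cases. For $q=1$ it is the trivial character $\mathbf{1}$. For $g_{X}=1$ it is $\chi_{X}^{q-1}$, where $\chi_{X}$ is the character by which $G$ acts on the line of holomorphic differentials. The following result is Theorem 6.7 of \cite{KZ}, and Theorem \ref{CW} below.
\begin{thmnn}
Let $\Gamma\geq0$ be a divisor on $S$, and let $q\in\mathbb{Z}$ satisfy $(g_{X}-1)(q-1)\geq0$. Then $\rho$ occurs in $\Omega^{q}(-f^{*}\Gamma)$ with multiplicity
\begin{multline}
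d_{\rho}\big[(2q-1)(g_{S}-1)+\deg\Gamma\big] \\ +\sum_{C \neq Id_{X}}r_{C}\sum_{\alpha=0}^{o(C)-1}N_{C,\alpha}^{\rho}\Big[(q-1)\big(1-\tfrac{1}{o(C)}\big)+\big\{\tfrac{q-1-\alpha}{o(C)}\big\}\Big]+\delta. \label{main}
\end{multline}
Here $\delta=1$ if $\Gamma=0$, $(g_{X}-1)(q-1)=0$, and $\rho=\chi_{q}$. In all other cases $\delta=0$.
\end{thmnn}

\smallskip

There are five sections. Section \ref{Prelim} fixes the conventions and lists the classical facts that we use. Section \ref{Traces} proves the trace formula, and Section \ref{Mults} deduces the theorem above. The last two sections are not needed for this. They derive the other two theorems from the introduction of \cite{KZ}, on non-special divisors (Section \ref{NonSp}) and on primitive Prym varieties (Section \ref{Pryms}).

\section*{List of Notation}

\noindent
$e_{\eta}$ --- The order of the stabilizer $G_{P}$ of a point $P$ over $\eta \in S$.

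\noindent
$g_{X}$, $g_{S}$, $n$ --- The genera of $X$ and of $S$, and the order of $G$.

\noindent
$i^{q}(\Delta)$ --- The dimension of $\Omega^{q}(\Delta)$.

\noindent
$m_{\rho}(V)$ --- The multiplicity of $\rho$ in $V$.

\noindent
$N_{\eta,\alpha}^{\rho}$ --- The multiplicity of $e^{2\pi i\alpha/e_{\eta}}$ as an eigenvalue of the monodromy at $\eta$ in $\rho$.

\noindent
$\theta_{P}(\tau)$ --- The derivative of $\tau$ at its fixed point $P$.

\noindent
$v_{P}(\Delta)$ --- The coefficient of $P$ in the divisor $\Delta$.

\noindent
$\Omega^{q}(\Delta)$ --- The meromorphic $q$-differentials $\omega$ on $X$ with $\mathrm{div}(\omega)\geq\Delta$, together with 0.

\noindent
$\{x\}$ --- The number $x-\lfloor x \rfloor$.

\section{Automorphisms and $q$-Differentials \label{Prelim}}

All Riemann surfaces are compact and connected. The integer $q$ is arbitrary, and $0$-differentials are functions. If $K$ is a canonical divisor on $X$, then the Riemann--Roch Theorem for the divisor $qK-\Delta$ reads
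\begin{equation}
i^{q}(\Delta)-i^{1-q}(-\Delta)=(2q-1)(g_{X}-1)-\deg\Delta. \label{RR}
\end{equation}
The Residue Theorem states that the residues of a meromorphic 1-differential on $X$ sum to 0. Both can be found in \cite{FK}.

Let $\tau$ be an automorphism of finite order that fixes $P$, and let $t$ be a coordinate centered at $P$. Then $\tau^{*}t=\theta_{P}(\tau)t+O(t^{2})$, so that
\begin{equation}
\tau^{*}\big(t^{v}(dt)^{q}\big)=\theta_{P}(\tau)^{q+v}\,t^{v}(dt)^{q}+\text{terms of higher order}. \label{local}
\end{equation}
We have $\theta_{P}(\tau)\neq1$ unless $\tau=Id_{X}$. Indeed, if $\tau^{*}t=t+at^{k}+\ldots$ with $k\geq2$ and $a\neq0$, then the $m$th iterate is $t+mat^{k}+\ldots$, which is never $t$.

Now let $f:X \to S$ be Galois with group $G$ of order $n$. Over $\eta \in S$ there lie $n/e_{\eta}$ points. For each such point $P$, the previous paragraph shows that $\theta_{P}$ maps $G_{P}$ isomorphically onto the group of $e_{\eta}$th roots of unity. The element sent to $e^{2\pi i/e_{\eta}}$ is the local monodromy, and its conjugacy class $C$ depends only on $\eta$. Writing $N_{\eta,\alpha}^{\rho}$ for $N_{C,\alpha}^{\rho}$, we thus have
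\begin{equation}
\tr\rho(\tau^{-1})=\sum_{\alpha=0}^{e_{\eta}-1}N_{\eta,\alpha}^{\rho}\,\theta_{P}(\tau)^{-\alpha}\quad\text{for }\tau \in G_{P}. \label{restr}
\end{equation}
The Riemann--Hurwitz formula is
\begin{equation}
\frac{g_{X}-1}{n}=g_{S}-1+\frac{1}{2}\sum_{\eta \in S}\Big(1-\frac{1}{e_{\eta}}\Big). \label{RH}
\end{equation}

As in \cite{KZ}, the group acts by pullback, and the character of an invariant space $V$ is $\tau\mapsto\tr(\tau^{*}|V)$. The multiplicity of $\rho$ in $V$ is therefore
\[m_{\rho}(V)=\frac{1}{n}\sum_{\tau \in G}\tr(\tau^{*}|V)\,\tr\rho(\tau^{-1}).\]
For a 1-dimensional character $\chi$, this is the dimension of the subspace on which every $\tau^{*}$ acts as $\chi(\tau)$. We write $\rho^{*}$ for the dual of $\rho$.

\section{The Trace Formula \label{Traces}}

Fix $q\in\mathbb{Z}$ and an automorphism $\tau \neq Id_{X}$ of finite order. To a $\tau$-invariant divisor $\Delta$ we attach the two numbers
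\begin{align*}
T(\Delta)&=\tr\big(\tau^{*}\big|\Omega^{q}(\Delta)\big)-\tr\big((\tau^{-1})^{*}\big|\Omega^{1-q}(-\Delta)\big), \\
F(\Delta)&=\sum_{\tau(P)=P}\frac{\theta_{P}(\tau)^{q+v_{P}(\Delta)}}{1-\theta_{P}(\tau)}.
\end{align*}

\begin{lem}
The difference $T(\Delta)-F(\Delta)$ does not depend on $\Delta$. \label{const}
\end{lem}

\begin{proof}
Invariant divisors are integral combinations of orbits of $\tau$, so it suffices to compare $\Delta$ with $\Delta+O$ for one orbit $O$. Let $v$ be the common coefficient in $\Delta$ of the points of $O$. Let $W$ be the direct sum, over $P \in O$, of the lines of leading terms $at^{v}(dt)^{q}$ at $P$ (that is, germs of order at least $v$ modulo germs of larger order). Define $W'$ in the same way, using leading terms $bt^{-v-1}(dt)^{1-q}$. The pairing $\sum_{P \in O}\Res_{P}(\omega\omega')$ between $W$ and $W'$ is perfect and $\tau^{*}$-invariant. Taking leading terms gives $\tau^{*}$-stable subspaces
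\[A=\Omega^{q}(\Delta)/\Omega^{q}(\Delta+O) \subseteq W,\qquad B=\Omega^{1-q}(-\Delta-O)/\Omega^{1-q}(-\Delta) \subseteq W'.\]
They are orthogonal by the Residue Theorem, because the product of an element of $\Omega^{q}(\Delta)$ and an element of $\Omega^{1-q}(-\Delta-O)$ has no poles outside $O$. By Equation \eqref{RR}, their dimensions add up to $|O|=\dim W$. Hence $B$ is the dual of $W/A$, and $(\tau^{-1})^{*}$ on $B$ is the transpose of $\tau^{*}$ on $W/A$. This gives
\[T(\Delta)-T(\Delta+O)=\tr(\tau^{*}|A)+\tr\big((\tau^{-1})^{*}\big|B\big)=\tr(\tau^{*}|W).\]
If $|O|>1$ then $\tau^{*}$ moves each of the lines that make up $W$, and the last trace is 0. If $O=\{P\}$ then it is $\theta_{P}(\tau)^{q+v}$, by Equation \eqref{local}. In both cases it equals $F(\Delta)-F(\Delta+O)$, and the lemma follows.
\end{proof}

\begin{thm}
The equality $T(\Delta)=F(\Delta)$ holds for every $\tau$-invariant divisor $\Delta$. \label{trace}
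\end{thm}

\begin{proof}
The operator $\tau^{*}$ on the space of meromorphic functions has finite order, and it is not the identity since these functions separate points. So there is a function $h\neq0$ with $\tau^{*}h=\lambda h$ and $\lambda\neq1$. Its divisor $D$ is $\tau$-invariant.

Multiplication by $h$ maps $\Omega^{q}(0)$ onto $\Omega^{q}(D)$, and multiplication by $h^{-1}$ maps $\Omega^{1-q}(0)$ onto $\Omega^{1-q}(-D)$. Since $\tau^{*}h=\lambda h$ and $(\tau^{-1})^{*}h^{-1}=\lambda h^{-1}$, we get $T(D)=\lambda T(0)$. At a fixed point $P$, Equation \eqref{local} applied to $h$ gives $\theta_{P}(\tau)^{v_{P}(D)}=\lambda$, so also $F(D)=\lambda F(0)$. The constant $c=T-F$ from Lemma \ref{const} thus satisfies $c=\lambda c$, and hence $c=0$.
\end{proof}

\section{The Chevalley--Weil Formula \label{Mults}}

To average Theorem \ref{trace} over $G$ we use the classical finite Fourier expansion of the fractional part (compare Lemma 1.2 of \cite{K} and Lemma 6.5 of \cite{KZ}).
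\begin{lem}
For integers $e\geq1$ and $k$ we have
\[\frac{1}{e}\sum_{z^{e}=1,\ z\neq1}\frac{z^{k+1}}{1-z}=\Big\{\frac{k}{e}\Big\}-\frac{1}{2}\Big(1-\frac{1}{e}\Big).\] \label{saw}
\end{lem}

\begin{proof}
In passing from $k-1$ to $k$ the left side changes by $-\frac{1}{e}\sum_{z\neq1}z^{k}$. This is $\frac{1}{e}-1$ when $e$ divides $k$ and $\frac{1}{e}$ otherwise, which is also the change in the right side. The two sides therefore differ by a constant. Both have sum 0 over $0 \leq k<e$, so the constant is 0.
\end{proof}

\begin{thm}
Let $\Delta$ be a $G$-invariant divisor on $X$, with coefficient $v_{\eta}$ at the points over $\eta \in S$. For every $q\in\mathbb{Z}$ and every irreducible $\rho$ we have
\begin{multline*}
m_{\rho}\big(\Omega^{q}(\Delta)\big)-m_{\rho^{*}}\big(\Omega^{1-q}(-\Delta)\big)=d_{\rho}\Big[(2q-1)(g_{S}-1)-\tfrac{\deg\Delta}{n}\Big] \\ +\sum_{\eta \in S}\sum_{\alpha=0}^{e_{\eta}-1}N_{\eta,\alpha}^{\rho}\Big[(q-1)\big(1-\tfrac{1}{e_{\eta}}\big)+\big\{\tfrac{q-1+v_{\eta}-\alpha}{e_{\eta}}\big\}\Big].
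\end{multline*}
Only branching images contribute to the sum over $\eta$. \label{mult}
\end{thm}

\begin{proof}
Write $T_{\tau}$ for the number $T(\Delta)$ attached to $\tau \in G$, using the same definition for $\tau=Id_{X}$. The left side is $\frac{1}{n}\sum_{\tau \in G}T_{\tau}\tr\rho(\tau^{-1})$. By Equations \eqref{RR} and \eqref{RH}, the identity contributes
\[d_{\rho}\Big[(2q-1)(g_{S}-1)-\tfrac{\deg\Delta}{n}\Big]+d_{\rho}\big(q-\tfrac{1}{2}\big)\sum_{\eta \in S}\big(1-\tfrac{1}{e_{\eta}}\big).\]
Theorem \ref{trace} turns the remaining terms into a sum over pairs $(P,\tau)$ with $Id_{X}\neq\tau \in G_{P}$. For each of the $n/e_{\eta}$ points $P$ over $\eta$, the number $z=\theta_{P}(\tau)$ runs once through the $e_{\eta}$th roots of unity other than 1. By Equation \eqref{restr} and Lemma \ref{saw}, the fiber over $\eta$ thus contributes
\[\sum_{\alpha}N_{\eta,\alpha}^{\rho}\,\frac{1}{e_{\eta}}\sum_{z}\frac{z^{q+v_{\eta}-\alpha}}{1-z}=\sum_{\alpha}N_{\eta,\alpha}^{\rho}\Big[\big\{\tfrac{q-1+v_{\eta}-\alpha}{e_{\eta}}\big\}-\tfrac{1}{2}\big(1-\tfrac{1}{e_{\eta}}\big)\Big].\]
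Adding the contributions and using $d_{\rho}=\sum_{\alpha}N_{\eta,\alpha}^{\rho}$ gives the assertion.
\end{proof}

The main theorem is now a special case.
\begin{thm}
If $\Gamma\geq0$ and $(g_{X}-1)(q-1)\geq0$, then $m_{\rho}\big(\Omega^{q}(-f^{*}\Gamma)\big)$ is the number in \eqref{main}, with $\delta$ as described there. \label{CW}
\end{thm}

\begin{proof}
Take $\Delta=-f^{*}\Gamma$ in Theorem \ref{mult}. Then $\deg\Delta=-n\deg\Gamma$, and each $v_{\eta}$ is divisible by $e_{\eta}$. Grouping the points $\eta$ by their monodromy yields \eqref{main}, with $\delta=m_{\rho^{*}}\big(\Omega^{1-q}(f^{*}\Gamma)\big)$.

The divisor of a non-zero element of $\Omega^{1-q}(f^{*}\Gamma)$ has degree $2(1-q)(g_{X}-1)\leq0$, and it is bounded below by $f^{*}\Gamma\geq0$. So this space vanishes unless $\Gamma=0$ and $(g_{X}-1)(q-1)=0$. In that case it is a line. It is spanned by the constant 1 if $q=1$, and by $\omega_{X}^{1-q}$ if $g_{X}=1$, where $\omega_{X}$ is a non-zero (hence nowhere vanishing) holomorphic differential. Either way $G$ acts on it by $\chi_{q}^{-1}$, so $\delta$ is 1 for $\rho=\chi_{q}$ and 0 for all other $\rho$. This completes the proof.
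\end{proof}

The description of $\chi_{q}$ in genus 1 from Proposition 6.3 of \cite{KZ} can be read off as well. An element $\tau$ acts on the torus $X$ as $z\mapsto\chi_{X}(\tau)z+b$, so it has a fixed point if $\chi_{X}(\tau)\neq1$, and $\chi_{X}$ restricts to $\theta_{P}$ on $G_{P}$. Hence the order of $\chi_{X}$ is the least common multiple of the numbers $e_{\eta}$, and $\chi_{q}=\mathbf{1}$ exactly when this order divides $q-1$. By Equation \eqref{RH}, the order is 1 if and only if $g_{S}=1$.

We also obtain the generalized Eichler Trace Formula, Proposition 6.6 of \cite{KZ}.
\begin{cor}
Under the hypotheses of Theorem \ref{CW}, an element $\tau \neq Id_{X}$ of $G$ acts on $\Omega^{q}(-f^{*}\Gamma)$ with trace $\sum_{\tau(P)=P}\frac{\theta_{P}(\tau)^{q}}{1-\theta_{P}(\tau)}$, to which $\chi_{q}(\tau)$ must be added when $\Gamma=0$ and $(g_{X}-1)(q-1)=0$.
\end{cor}

\begin{proof}
Apply Theorem \ref{trace} to $-f^{*}\Gamma$. At a fixed point $P$ the coefficient of this divisor is a multiple of $|G_{P}|$, and the space $\Omega^{1-q}(f^{*}\Gamma)$ was determined in the last proof.
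\end{proof}

\section{Non-Special Invariant Divisors \label{NonSp}}

In this section $G$ is Abelian and $S=\mathbb{P}^{1}(\mathbb{C})$. A $G$-invariant divisor on $X$ has a unique expression
\[\Delta=f^{*}\Gamma+\sum_{\eta \in S}(e_{\eta}-1-i_{\eta})\sum_{P \in f^{-1}(\eta)}P,\qquad0 \leq i_{\eta}<e_{\eta},\]
with $\Gamma$ an arbitrary divisor on $S$, and we set $p=\deg\Gamma$. The normalized divisors of \cite{KZ} are those with $\Gamma=p\cdot\infty$, and any $\Delta$ is brought to this form by adding the divisor of an invariant function. Given a character $\chi$, write its value on the monodromy at $\eta$ as $e^{2\pi iu_{\chi,\eta}/e_{\eta}}$ with $0 \leq u_{\chi,\eta}<e_{\eta}$, and set
\[t_{\chi}=\sum_{\eta \in S}\frac{u_{\chi,\eta}}{e_{\eta}},\qquad a_{\chi}=\big|\{\eta \in S\,:\,i_{\eta}<u_{\chi,\eta}\}\big|.\]
In the notation of \cite{KZ}, the number $a_{\chi}$ is $\sum_{\sigma \neq Id_{X}}\sum_{i<u_{\chi,\sigma}}|B_{\sigma,i}|$. Theorems 4.4 and 4.5 of that paper amount to the following statement.
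\begin{thm}
\emph{(i)} The divisor $\Delta$ is positive, of degree $g_{X}$, and non-special if and only if $\Gamma=0$ and $a_{\chi}=t_{\chi}-1$ for all $\chi\neq\mathbf{1}$. In particular there are finitely many such divisors.

\emph{(ii)} It has degree $g_{X}-1$ and satisfies $i^{0}(-\Delta)=0$ if and only if $p=-1$ and $a_{\chi}=t_{\chi}$ for all $\chi$.
\end{thm}

\begin{proof}
Set $\mu_{\chi}=m_{\chi}\big(\Omega^{0}(-\Delta)\big)-m_{\overline{\chi}}\big(\Omega^{1}(\Delta)\big)$. Theorem \ref{mult}, for $q=0$ and the divisor $-\Delta$, gives
\[\mu_{\chi}=1+p+\sum_{\eta \in S}\Big[\big\{\tfrac{i_{\eta}-u_{\chi,\eta}}{e_{\eta}}\big\}-\tfrac{i_{\eta}}{e_{\eta}}\Big]=1+p+a_{\chi}-t_{\chi}.\]
In particular $\mu_{\mathbf{1}}=1+p$. The two multiplicities that define $\mu_{\chi}$ cannot both be positive. Otherwise the product of two eigenvectors would be a non-zero invariant holomorphic differential, whereas $m_{\mathbf{1}}\big(\Omega^{1}(0)\big)=g_{S}=0$ by Theorem \ref{CW}. As $G$ is Abelian, it follows that
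\[i^{0}(-\Delta)=\sum_{\chi}\max\{\mu_{\chi},0\},\qquad i^{1}(\Delta)=\sum_{\chi}\max\{-\mu_{\chi},0\}.\]
By Equation \eqref{RR}, the property in (ii) says that both dimensions vanish, that is, $\mu_{\chi}=0$ for all $\chi$. The property in (i) says that $\Gamma\geq0$ and that the dimensions are 1 and 0. Since $\Gamma\geq0$ forces $\mu_{\mathbf{1}}\geq1$, with equality only for $\Gamma=0$, this means that $\Gamma=0$ and $\mu_{\chi}=0$ for all $\chi\neq\mathbf{1}$. These are the stated conditions.
\end{proof}

\section{Primitive Prym Varieties \label{Pryms}}

We return to arbitrary $G$ and $S$. A cyclic quotient $Q=G/N$ defines a cyclic cover $Y_{Q}=N \backslash X$ of $S$. Following \cite{KZ}, let $\widetilde{P}(Y_{Q}/S)$ be the complement in $J(Y_{Q})$, with respect to the canonical polarization, of the sum of the pullbacks of the Jacobians $J(H \backslash Y_{Q})$ over the non-trivial subgroups $H$ of $Q$.

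We use the following standard facts (see \cite{BL}). The tangent space of a Jacobian at 0 is the space of anti-holomorphic differentials, compatibly with pullbacks. The polarization gives a positive Hermitian form on it that is invariant under automorphisms of the surface. Complementary subvarieties have orthogonally complementary tangent spaces. The next result is Theorem 7.4 of \cite{KZ}.
\begin{thm}
The natural map $\prod_{Q}\widetilde{P}(Y_{Q}/S) \to J(X)$, with $Q$ running over the cyclic quotients of $G$, has finite kernel. It is an isogeny if $G$ is Abelian. If $g_{Y_{Q}}\geq1$ then $\widetilde{P}(Y_{Q}/S)\neq0$, except when $Q$ is non-trivial and $g_{Y_{Q}}=g_{S}=1$.
\end{thm}

\begin{proof}
Pullback identifies the anti-holomorphic differentials on a quotient surface with the invariant ones upstairs. The Jacobians $J(H \backslash Y_{Q})$ therefore account for the eigenspaces of the non-faithful characters of $Q$, and the tangent space of $\widetilde{P}(Y_{Q}/S)$ is the sum of the eigenspaces of the faithful ones. It maps isomorphically onto the sum of the eigenspaces in $T_{0}J(X)$ of those characters of $G$ whose kernel is $N$. Each character of $G$ arises from exactly one $Q$. So the differential of our map is injective, and it is bijective when $G$ is Abelian.

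For trivial $Q$ the variety is $J(S)$, and the last assertion is clear. Otherwise take a faithful character $\chi$ of $Q$, and apply Theorem \ref{CW} to the cover $Y_{Q} \to S$ with $q=1$ and $\Gamma=0$. If this cover has $b$ branching images, then the multiplicities of $\chi$ and $\overline{\chi}$ add up to $2g_{S}-2+b$. By Equation \eqref{RH} for the same cover, this number equals
\[\frac{2g_{Y_{Q}}-2}{|Q|}+\sum_{e_{\eta}>1}\frac{1}{e_{\eta}}.\]
For $g_{Y_{Q}}\geq1$ it is positive unless $g_{Y_{Q}}=1$ and $b=0$, in which case $g_{S}=1$. This completes the proof.
\end{proof}

\end{document}
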